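# Calibrating beam-dump searches for heavy neutral leptons with prompt neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beam-dump limits on heavy neutral leptons (HNLs) have been found to move by up to an order of magnitude in the coupling $U^2$ with the assumed charm production. We show that this dependence can be traded for a measurement of the prompt neutrinos from the same dump. The inverse-energy moment of the neutrino flux depends on the production rate and the longitudinal spectrum in the same way as the signal of long-lived HNLs, so both cancel. Apart from the hadron composition, one transverse-momentum factor remains, and we bound it sharply. Consider a narrow on-axis detector and a class of spectra containing the standard parametrisations. The calibrated limit then varies by at most a factor $1.23$ for $D_s\to e\mathrm N$ up to $1$ GeV, and by at most $2.45$ for any mass, channel and flavour pattern. We also derive a sum rule that fixes the remaining factor from the transverse profile of the tau neutrinos, for every meson spectrum and detector geometry.

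## 1 Introduction

Proton beam-dumps are among the most sensitive probes of feebly interacting particles at the GeV scale, and HNLs are a standard benchmark for them [1]. In this mass range HNLs come mostly from heavy meson decays [2]. Every limit therefore depends on how many mesons the dump produces and on their momenta.

Schubert, Döbrich, Jerhot and Spadaro quantified this dependence with the ALPiNIST framework [3]. Taking CHARM as an example, they found that plausible charm inputs shift the limit on $U^2$ by up to almost a factor of ten. A factor of two to four persists at fixed production rate. The recent Pythia tune of Climescu, Dobur and Skovpen [4] improves these inputs considerably. It quotes normalisation uncertainties of 16% for proton-induced and 29% for pion-induced charm, and 15% on the shapes. The cascade in the dump must still be simulated on top of this.

The same mesons also emit neutrinos, which have long been used for normalisation. BEBC and CHARM tied their charm yields to prompt neutrino data [5, 6]. The closest earlier work to ours is the BEBC recast by Barouki, Marocco and Sarkar [7], which normalises to the total number of prompt neutrinos. These analyses still need an assumed meson spectrum. One can also rescale the neutrino flux by a ratio of decay rates [8], but the accompanying change of acceptance is obtained by modelling the parent mesons [9]. Reinterpretation between long-lived particle models likewise assumes similar kinematics [10].

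In this paper we identify the neutrino observable for which the production rate and the longitudinal spectrum cancel. We bound the remaining dependence over whole classes of spectra, and show how a further neutrino measurement removes it. All results are analytic. We do not present a new exclusion curve, which would require applying the calibration to neutrino data.

Section 2 derives the HNL and neutrino yields of a single parent. Section 3 isolates the relevant properties of the meson distributions. Section 4 presents the calibration, section 5 its impact on sensitivities, and section 6 our conclusions. The longer proofs are in the appendices.

## 2 Fixed-target phenomenology of HNLs and prompt neutrinos

### 2.1 Set-up

We treat the dump as a point source of hadrons $h$ of mass $M$, which decay promptly and isotropically in their rest frame. Isotropy is automatic for pseudoscalar mesons. It extends to whole chains such as $D_s\to\tau\to\mathrm N$, whatever the $\tau$ polarisation. Baryons are taken to be unpolarised.

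A decay is described by two rest-frame spectra, both including branching fractions:

- $f_h(E^*)$, the number of neutrinos of the chosen flavour per unit energy;
- $g_h(\eta)$, the number of HNLs of mass $m$ per unit rapidity, where the HNL energy is $m\cosh\eta$ and $\eta\le\ln(M/m)$.

The decay volume has length $l(\hat n)$ in the direction $\hat n$. A long-lived HNL of momentum $k$ decays visibly inside it with probability $l\,\Gamma_{\rm vis}\,m/k$. We take a constant efficiency $\epsilon$. The signal then scales as $U^4$ at fixed ratios of the three couplings. Section 4.4 relaxes the assumptions on lifetime and efficiency.

### 2.2 Yields along a line of sight

Fix $\hat n$. Let $y$ be the parent's rapidity along $\hat n$, let $t$ be its squared momentum transverse to $\hat n$, and let $p^\pm=E_h\pm\vec p\cdot\hat n$. We define

$$
\gamma_T=\sqrt{1+t/M^2},\qquad \mathcal D=\frac{M}{p^-}=\frac{e^y}{\gamma_T}=\frac{p^+}{M\gamma_T^2}. \tag{2.1}
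$$

Here $\mathcal D$ is the Doppler factor. A neutrino emitted along $\hat n$ has $E=\mathcal DE^*$ and $d\Omega^*=\mathcal D^2d\Omega$, so

$$
\frac{d^2\Phi}{dE\,d\Omega}=\frac{\mathcal D}{4\pi}\,f_h(E/\mathcal D). \tag{2.2}
$$

An HNL with rest-frame rapidity $\eta$, from a parent of four-velocity $u$, has the invariant distribution

$$
dN=\frac{\delta(k\cdot u-m\cosh\eta)}{4\pi m\sinh\eta}\,\frac{d^3k}{E_k}.
$$

Along $\hat n$ we write $k=m\sinh Y$, so that $d^3k/E_k=k^2\,dY\,d\Omega$ and $k\cdot u=m\gamma_T\cosh(Y-y)$. The delta function has the roots $Y=y\pm\xi$, where $\gamma_T\cosh\xi=\cosh\eta$. They exist for $t<t_0\equiv M^2\sinh^2\eta$. Including the decay weight $m/k$ gives

$$
\int\frac mk\,\frac{dN}{d\Omega}=\frac{1}{4\pi\sinh\eta}\sum_\pm\frac{\max\{\sinh(y\pm\xi),0\}}{\gamma_T\sinh\xi}. \tag{2.3}
$$

We now replace $\max\{\sinh Y,0\}$ by $e^Y/2$. Since $\sinh Y\le\max\{\sinh Y,0\}\le e^Y/2$, the exact sum lies between $1-e^{-2y}$ and $1$ times the result. The error is below 1% for $p^+>10M\gamma_T$, and we neglect it except in section 4.4. Using $\gamma_T\sinh\xi=\sqrt{\sinh^2\eta-t/M^2}$, we obtain

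$$
\int\frac mk\,\frac{dN}{d\Omega}=\frac{\mathcal D}{4\pi}\,\frac{\cosh\eta}{\sinh^2\eta}\,\kappa(t),\qquad
\kappa(t)=\frac{\Theta(t_0-t)}{\sqrt{1-t/t_0}}. \tag{2.4}
$$

The longitudinal momentum enters only through one power of $\mathcal D$.

## 3 Heavy meson distributions

### 3.1 Quantities that enter the signal

For each species we define

$$
J_h=\int d\Omega\;l(\hat n)\sum_{\text{parents }h}\frac{\mathcal D}{4\pi}. \tag{3.1}
$$

Let $P_h(t)$ be the normalised distribution of $t$ under this same weight. By eq. (2.4), the signal for any production spectrum is

$$
N=\epsilon\,\Gamma_{\rm vis}\sum_hJ_h\int d\eta\,g_h(\eta)\,\frac{\cosh\eta}{\sinh^2\eta}\,R_h(\eta),\qquad
R_h(\eta)=\int_0^{t_0}\frac{P_h(t)\,dt}{\sqrt{1-t/t_0}}. \tag{3.2}
$$

The exposure, the cross section and the cascade multiplicity enter through $J_h$. The longitudinal spectrum enters through $J_h$ and through the weighting in $P_h$.

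### 3.2 Classes of transverse spectra

We drop the index $h$ and write $\bar t=\int tP\,dt$. We consider three classes.

- **Class A.** $P$ is non-increasing, with $\bar t\le t_1$ and $P(0)\le P_1$.
- **Class B.** In addition, $P$ is a mixture of exponentials in $t$.
- **Class C.** The local slope satisfies $0<\beta_-\le-d\ln P/dt\le\beta_+$.

Monotonicity holds, at small angles, for an on-axis detector of finite size if the meson density falls with $p_T$ at fixed momentum. Classes B and C are intended for narrow on-axis detectors. For these, consider the usual parametrisation

$$
\frac{d^2\sigma}{dx_F\,dp_T^2}\propto w(x_F)\,e^{-ap_T-bp_T^2}. \tag{3.3}
$$

Appendix A shows that, for an arbitrary function $w\geq0$, it belongs to class B with

$$
t_1=2\ {\rm GeV^2},\qquad P_1=3\ {\rm GeV^{-2}} \tag{3.4}
$$

in each of the following cases:

- $a=0$ and $0.5\le b\,{\rm GeV^2}\le2.7$;
- $a=2\ {\rm GeV^{-1}}$ and $b=0$, the form used by BEBC and CHARM;
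- any superposition of these, with any collision energies and rates.

This range contains the measured slopes collected in ref. [3]. It extends down to the default Pythia slope, which is about half the measured one.

The 400 GeV fit of ref. [3] gives $b=0.96\pm0.06\ {\rm GeV^{-2}}$. For the $D_s$, this interval lies in class C with $\beta_-=0.9\ {\rm GeV^{-2}}$ and $\beta_+=1.3\ {\rm GeV^{-2}}$, again for arbitrary $w$.

## 4 The neutrino calibration

### 4.1 The inverse-energy moment

By eq. (2.2), the $E^j$ moment of the neutrino flux scales as $\mathcal D^{\,j+2}$. The interaction rate scales roughly as $\mathcal D^3$, and the total number of neutrinos is independent of $\mathcal D$. Neither tracks the signal. The only power that does is $j=-1$:

$$
I\equiv\int d\Omega\,l(\hat n)\int\frac{dE}{E}\frac{d^2\Phi}{dE\,d\Omega}=\sum_h\Lambda_hJ_h,\qquad
\Lambda_h=\int\frac{dE^*}{E^*}f_h(E^*), \tag{4.1}
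$$

where $\Phi$ is now the total prompt flux.

Suppose that the decay volume contains a target of nucleon density $n_T$. Then $I$ is the expectation value of the efficiency-corrected sum of $1/[n_T\sigma_\nu(E)E]$ over prompt neutrino events. A separate target with the same angular profile serves equally well, after rescaling by its length.

With $r_h=J_h/\sum_{h'}J_{h'}$, eqs. (3.2) and (4.1) give

$$
N=\frac{\epsilon\,\Gamma_{\rm vis}\,I}{\sum_hr_h\Lambda_h}\;\sum_hr_h\int d\eta\,g_h(\eta)\,\frac{\cosh\eta}{\sinh^2\eta}\,R_h(\eta). \tag{4.2}
$$

This is the calibrated signal. The production model survives only in $R_h$ and in the composition $r_h$.

Tau neutrinos also remove the composition from the $D_s$ channels, once the small $D^\pm$ and beauty contributions are subtracted. Their rest-frame spectrum is

$$
f_{D_s}(E^*)=B_\tau\left[\delta(E^*-E_0)+f_c(E^*)\right],\qquad E_0=\frac{M^2-m_\tau^2}{2M}=0.182\ {\rm GeV}. \tag{4.3}
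$$

Here $B_\tau={\rm Br}(D_s\to\tau\nu)$, and $f_c$ is the unit-normalised spectrum from the $\tau$ decay. We set $\lambda=E_0\int dE^*f_c/E^*$, so that $\Lambda_{D_s}=B_\tau(1+\lambda)/E_0$.

As an example, $D_s\to e\mathrm N$ has $\eta=\ln(M/m)$ and the branching fraction [2]

$$
B_\tau U_e^2\,\frac{m^2(M^2-m^2)^2}{m_\tau^2(M^2-m_\tau^2)^2}.
$$

Its contribution to the signal is therefore

$$
N=\epsilon\,\Gamma_{\rm vis}\,U_e^2\;\frac{m^3(M^2+m^2)}{m_\tau^2(M^2-m_\tau^2)}\;\frac{I_{\nu_\tau}}{1+\lambda}\;R,\qquad t_0=\left(\frac{M^2-m^2}{2m}\right)^2. \tag{4.4}
$$

The decay constant, the CKM element and the fragmentation fraction have all cancelled.

### 4.2 Bounds on the transverse factor

An exponential $P=\beta e^{-\beta t}$ gives $R=\varphi(\beta t_0)$, where

$$
\varphi(x)=x\int_0^1\frac{e^{-xz}\,dz}{\sqrt{1-z}}=\sum_{j\ge0}\frac{(-1)^j(2x)^{j+1}}{(2j+1)!!}. \tag{4.5}
$$

This equals $2\sqrt x$ times Dawson's integral at $\sqrt x$ [11]. It has a single maximum, $\varphi(x_2)=1.285$ at $x_2=2.256$. The following bounds are proved in appendix B.

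In **class A**,

$$
R\ge\begin{cases}1-t_1/(4t_0),&t_1\le2t_0,\\ t_0/t_1,&t_1\ge2t_0,\end{cases}
\qquad\quad R\le\min\{2,\ 1+2t_1/t_0,\ 2P_1t_0\}. \tag{4.6}
$$

In **class B**, with $x_1=0.3548$ and $c=0.1549$,

$$
R\ge\begin{cases}1-c\,t_1/t_0,&t_0/t_1\ge x_1,\\ \varphi(t_0/t_1),&t_0/t_1\le x_1,\end{cases}
\qquad\quad R\le\varphi\big(\min\{P_1t_0,\,x_2\}\big). \tag{4.7}
$$

In **class C**, with $x_\pm=\beta_\pm t_0$,

$$
\varphi(x_+)\,\frac{1-e^{-x_-}}{1-e^{-x_+}}\le R\le\varphi(x_-)\,\frac{1-e^{-x_+}}{1-e^{-x_-}}. \tag{4.8}
$$

The lower bounds in eqs. (4.6) and (4.7) are sharp under the constraint on $\bar t$. Each upper bound there is sharp in the range where it is active, under the one constraint that it uses.

No other use of the neutrino spectrum along a single line of sight can determine $R$, if the kinematic limit set by the beam energy is disregarded. Indeed, eq. (2.2) depends on the parent only through $\mathcal D$. We may give every parent a new $t$, drawn from any chosen $P$, and adjust $p^+$ to keep $\mathcal D$ fixed. The entire neutrino spectrum is then unchanged.

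### 4.3 An exact sum rule

Neutrinos away from the line of sight do determine $R$. For a neutrino of momentum $\vec q$, let $q^+=E+\vec q\cdot\hat n$, and let $\zeta$ be its squared momentum transverse to $\hat n$. We define the energy-weighted profile

$$
G(\zeta)=\frac1{2\pi}\int d\Omega\;l(\hat n)\,\frac{d}{d\zeta}\sum_\nu q^+ .
$$

At small angles $q^+=2E$ and $\pi\,d\zeta=E^2d\Omega_\nu$, so $G(0)=I$. From $G$ we form

$$
F(K)=\int_0^{K^2}\frac{d\zeta}{\zeta}\,\frac{G(\zeta)-G(0)}{\sqrt{1-\zeta/K^2}},\qquad S(K)=G(0)+K\frac{dF}{dK}. \tag{4.9}
$$

Take one parent species with bounded momenta and bounded $P$, and assume that $f(E^*)=O(E^*)$ at small $E^*$. Appendix C shows that, for almost every $K$,

$$
S(K)=J\int\frac{dE^*}{E^*}\,f(E^*)\,Q\!\left(\ln\frac{E^*}{K}\right),\qquad Q(\eta)=\coth\eta\;R(|\eta|). \tag{4.10}
$$

For tau neutrinos, this relation can be inverted explicitly. We define

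$$
s(\eta)=\frac{E_0}{B_\tau}\,S(E_0e^{-\eta}),\qquad
(TQ)(\eta)=\int dE^*\,\frac{E_0}{E^*}\,f_c(E^*)\,Q\!\left(\eta+\ln\frac{E^*}{E_0}\right).
$$

Equation (4.10) becomes $s=(1+T)JQ$. The function $Q$ is bounded, because $R\le2t_0\sup P$ and $R\to1$ at large $\eta$. The operator $T$ has norm at most $\lambda$ on bounded functions. For $\lambda<1$ its Neumann series converges, and eq. (3.2) gives

$$
N=\epsilon\,\Gamma_{\rm vis}\int d\eta\,\frac{g_{D_s}(\eta)}{\sinh\eta}\,\sum_{j=0}^\infty\big[(-T)^js\big](\eta). \tag{4.11}
$$

The right-hand side contains only the neutrino flux and rest-frame decay data. It applies to wide and off-axis detectors, with no assumption on the shape of the meson spectrum.

The condition $\lambda<1$ concerns $\tau$ decays alone. The boost to the $D_s$ frame changes a neutrino energy by at most a factor $M/m_\tau=1.11$. It therefore suffices that the mean of $1/E$ in the $\tau$ frame is below $4.9\ {\rm GeV^{-1}}$. This mean is $10/(3m_\tau)=1.9\ {\rm GeV^{-1}}$ for leptonic decays. It is about $1.1$, $1.4$ and $2.2\ {\rm GeV^{-1}}$ for hadronic systems at the $\pi$, $\rho$ and $a_1$ masses. The condition thus holds with a wide margin.

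### 4.4 Cuts, thresholds and finite lifetimes

A conservative exclusion survives without the idealisations of section 2. Consider one species and one two-body channel of branching fraction $B$. Let $z$ be the largest distance from the dump to the decay volume, and $\Gamma_{\rm N}$ the total HNL width. With $k^+=me^Y$, choose a non-negative, non-decreasing function $W(k^+)$ that vanishes for $k^+\le m$ and otherwise obeys

$$
W(k^+)\le\epsilon(k,\hat n)\;e^{-zm\Gamma_{\rm N}/k}\,\big[1-(m/k^+)^2\big].
$$

The last factor restores the exact form of eq. (2.3).

Since $\gamma_Te^\xi\le e^\eta$, both roots satisfy $k^+\ge me^{-\eta}p^+/M$. Neutrinos from the same parent along $\hat n$ satisfy $E\le E^*_{\max}p^+/M$. The weight $W(me^{-\eta}p^+/M)$ is therefore no larger than that of any such HNL, and no smaller than $W(me^{-\eta}E/E^*_{\max})$ for any such neutrino.

Let $R_{\min}$ be a lower bound on $R$ for the parents reweighted in this way. Then, for any lifetime and any neutrino threshold $E_{\rm th}$,

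$$
N\ge\Gamma_{\rm vis}\,\frac{B\,R_{\min}}{\Lambda}\,\frac{\cosh\eta}{\sinh^2\eta}\int d\Omega\,l\int_{E_{\rm th}}^\infty\frac{dE}{E}\;W\!\left(\frac{me^{-\eta}E}{E^*_{\max}}\right)\frac{d^2\Phi}{dE\,d\Omega}. \tag{4.12}
$$

Unobserved soft neutrinos can thus only weaken the exclusion.

## 5 Results

### 5.1 Impact on HNL sensitivities

Since $N\propto U^4$, the largest and smallest calibrated limits within a class differ by at most the factor

$$
\Delta=\sqrt{R_{\max}/R_{\min}}.
$$

Table 1 evaluates this for $D_s\to e\mathrm N$.

| $m$ [GeV] | $t_0$ [GeV²] | A: $R$ | A: $\Delta$ | B: $R$ | B: $\Delta$ | C: $R$ | C: $\Delta$ |
|---|---|---|---|---|---|---|---|
| 0.50 | 13.14 | 0.96–1.31 | 1.17 | 0.97–1.29 | 1.15 | 1.03–1.05 | 1.01 |
| 0.75 | 4.87 | 0.89–1.83 | 1.43 | 0.93–1.29 | 1.18 | 1.10–1.20 | 1.05 |
| 1.00 | 2.07 | 0.75–2.00 | 1.63 | 0.84–1.29 | 1.23 | 1.15–1.41 | 1.11 |
| 1.25 | 0.855 | 0.42–2.00 | 2.17 | 0.63–1.29 | 1.42 | 0.89–1.19 | 1.15 |
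| 1.50 | 0.293 | 0.146–1.76 | 3.47 | 0.26–1.02 | 1.96 | 0.43–0.61 | 1.19 |
| 1.75 | 0.0538 | 0.026–0.33 | 3.47 | 0.052–0.30 | 2.35 | 0.093–0.135 | 1.20 |

**Table 1.** Bounds from eqs. (4.6)–(4.8), with $M=1.968$ GeV and the parameters of section 3.2. Intervals are rounded outwards. The factors $\Delta$ are computed from the unrounded bounds and rounded up.

The production rates compared in ref. [3] run from $4\times10^{-4}$ to $4\times10^{-3}$. In any geometry they alone give $\Delta=3.2$, before the shape of the spectrum is varied. Class B allows any production rate, any $x_F$ distribution and a fivefold range of slopes. It nevertheless gives $\Delta\le1.23$ for all masses up to 1 GeV.

Class C is the appropriate comparison with the tune of ref. [4], because both use the measured transverse spectrum. The tune's 16% normalisation uncertainty alone corresponds to $\Delta=\sqrt{1.16/0.84}=1.18$. Its shape uncertainty and the cascade come in addition. Class C gives a smaller factor up to 1.25 GeV and a similar one above, with the rate and the $x_F$ distribution left completely free.

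The error of the neutrino measurement must be added, as $\delta U^2/U^2=\delta I/(2I)$. The calibration therefore improves on the tune's normalisation once $I$ is known to better than about 16%.

### 5.2 General coupling patterns

All terms in eq. (4.2) are positive. A bound on $R_{\max}/R_{\min}$ that is uniform in $\eta$ therefore holds for every sum of two-body, three-body and $\tau$-mediated channels. Appendix B gives

$$
\Delta_{\rm A}^2\le\max\{4,\,2P_1t_1\},\qquad \Delta_{\rm B}^2\le\max\{2.29,\,P_1t_1\}. \tag{5.1}
$$

With eq. (3.4) and fixed $r_h$, we obtain $\Delta_{\rm A}\le3.47$ and $\Delta_{\rm B}\le2.45$ for every mass and every ratio $U_e^2:U_\mu^2:U_\tau^2$.

Equation (3.2) also accounts for the weak flavour dependence observed in ref. [3]. Every channel samples only $t\le t_{\max}=[(M^2-m^2)/2m]^2$. For any couplings, the ratio of the yields from two spectra lies between the extreme values of the ratio of their $J_hP_h(t)$ on this interval.

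Suppose that this ratio is a constant times $e^{-\delta b\,t}$. The ratio of the two limits then varies over all coupling patterns by at most $e^{|\delta b|t_{\max}/2}$. For charm, $m=1.5$ GeV and $|\delta b|=0.5\ {\rm GeV^{-2}}$, this is less than 8%.

### 5.3 Application to experiments

BEBC recorded prompt neutrinos in the chamber that also served as its decay volume [5, 12]. It is thus the natural first application. Its aperture of $53\ \mu$sr [3] adds only about $0.08\ {\rm GeV^2}$ to the mean of $t$ for a 100 GeV parent.

SHiP expects of order $10^4$ tau-neutrino interactions [13]. Its calorimeter, which has been studied as a neutrino target [14], could supply the wide-aperture moment. Class A is then the relevant one, with $t_1$ enlarged as in appendix A.

The method has four limitations.

- A calibration with electron neutrinos needs the composition $r_h$ and a subtraction of non-prompt neutrinos.
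- The two-sided bounds need the full moment $I$, whereas data above a threshold give only eq. (4.12). This matters especially for the soft direct tau neutrinos.
- Equation (4.11) uses soft neutrinos outside the aperture and a derivative of the data. We have not assessed its statistical reach.
- For an off-axis detector such as CHARM, eqs. (4.2) and (4.11) hold, but membership of the three classes must be checked separately.

## 6 Conclusions

The inverse-energy moment of the prompt neutrino flux measures the combination of production rate and longitudinal momentum that controls the decay yield of long-lived HNLs. Normalising to it leaves, besides the hadron composition, one transverse factor per channel.

For narrow on-axis detectors, this replaces a scan over production models by proven bounds. Over a class of spectra containing the standard parametrisations, the limit varies by at most a factor $2.45$ for any mass and flavour pattern. For $D_s\to e\mathrm N$ up to 1 GeV the factor is at most $1.23$. With the measured transverse slope it is $1.01$–$1.20$ at the tabulated masses. The tau-neutrino sum rule shows that, in principle, the $D_s$ signal needs no production model at all.

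The derivations use only decay kinematics. They apply equally to other long-lived particles from meson decays, provided the neutrinos from the same parents can be identified.

## A Membership of the classes

**Narrow detectors.** In the collision frame, set $p_z=x_F\sqrt s/2$. At fixed $x_F$, eqs. (2.1) and (3.3) give

$$
P(t)\propto e^{-a\sqrt t-bt}\,V(t),\qquad V(t)=\Big(\sqrt{p_z^2+M^2+t}-p_z\Big)^{-1}.
$$

The boost to the laboratory only contributes a constant. As in eq. (3.3) itself, we ignore the kinematic cut-off in $p_T$.

We use three standard facts [15].

- A probability density is a mixture of exponentials if and only if it is completely monotone (Bernstein's theorem).
- Products of completely monotone functions are completely monotone.
- So is a completely monotone function of a positive function whose derivative is completely monotone.

Both $\sqrt t$ and $1/V$ are positive with completely monotone derivatives. Hence $P$ is a mixture of exponentials.

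Next, with $E_h=\sqrt{p_z^2+M^2+t}$,

$$
0\le-\frac{d\ln V}{dt}=\frac{E_h+p_z}{2E_h\,(M^2+t)}\le\frac1{M^2+t}. \tag{A.1}
$$

Let $P_0\propto e^{-a\sqrt t-bt}$ be normalised, with mean $\bar t_0$. Reweighting by the decreasing function $V$ lowers the mean, so $\bar t\le\bar t_0$. Equation (A.1) also gives $V(t)/V(0)\ge M^2/(M^2+t)$. Jensen's inequality then yields

$$
P(0)\le P_0(0)\,\big(1+\bar t_0/M^2\big).
$$

For $a=0$ these bounds read $\bar t\le1/b$ and $P(0)\le b+M^{-2}$. The local slope lies between $b$ and $b+M^{-2}$.

For $b=0$ we have $\bar t_0=6/a^2$ and $P_0(0)=a^2/2$. With $a=2\ {\rm GeV^{-1}}$ and $M\ge1.864$ GeV, this gives $\bar t\le1.5\ {\rm GeV^2}$ and $P(0)\le2.87\ {\rm GeV^{-2}}$.

All these properties survive mixing over $x_F$, slopes and collision energies. This proves the statements of section 3.2.

**Finite apertures.** At small angles, the momentum transverse to $\hat n$ is $\vec p_T-p\,\vec\theta$. Assume that, at fixed $p$, the density of $\vec p_T$ is axially symmetric and non-increasing. We may then replace $l$ by its azimuthal average, which we assume to be non-increasing in $\theta$.

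Each of the two functions is a positive superposition of indicator functions of discs. The overlap of two discs decreases with the distance between their centres. The convolution is therefore radially non-increasing, and it remains so after multiplication by $1/\gamma_T^2$. Thus $P$ is non-increasing, and

$$
\bar t\le\langle p_T^2+p^2\theta^2\rangle ,
$$

where the average is weighted by $p\,l$. The same argument covers a radially non-increasing angular spread of cascade projectiles.

## B Derivation of the bounds

**Class A.** A non-increasing density is a mixture of uniform densities on intervals $[0,L]$ [15]. The mixture has $\langle L\rangle=2\bar t$ and $\langle1/L\rangle=P(0)$. A single component gives

$$
R_L=\frac{2}{1+\sqrt{1-L/t_0}}\quad(L\le t_0),\qquad R_L=\frac{2t_0}{L}\quad(L\ge t_0).
$$

This is at most each of $2$, $1+L/t_0$ and $2t_0/L$. Averaging gives the upper bounds. They are attained or approached by $L=t_0$, by mixing $L\to0$ with $L=t_0$, and by $L=1/P_1\ge t_0$, respectively.

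For the lower bound, note that $1-L/(8t_0)$ is the tangent to $2t_0/L$ at $L=4t_0$, and that $R_L\ge1$ for $L\le t_0$. The function equal to this tangent for $L\le4t_0$, and to $2t_0/L$ beyond, is convex, decreasing and nowhere above $R_L$. Jensen's inequality gives eq. (4.6). Equality is approached by mixing $L\to0$ with $L=4t_0$, or attained by $L=2t_1\ge4t_0$.

**Class B.** Here $R=\langle\varphi(\beta t_0)\rangle$, with $\langle\beta\rangle=P(0)$ and $\langle1/\beta\rangle=\bar t$. By eq. (4.5), $\psi=\varphi/x$ is positive and decreasing, $\varphi\to1$ at infinity, and

$$
\varphi'=\tfrac12\psi+1-\varphi,\qquad\varphi''=\tfrac12\psi'-\varphi'. \tag{B.1}
$$

Thus $\varphi$ increases wherever $\varphi\le1$, and is strictly concave wherever $\varphi'\ge0$. Since $\varphi(1)>1$, it crosses $1$ exactly once and has a single maximum $x_2$. The function $\varphi(\min\{x,x_2\})$ is a concave, non-decreasing majorant of $\varphi$. Jensen's inequality gives the upper bound, which a single exponential attains.

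For the lower bound, let $H(x)=x(\varphi-1)$. Equation (B.1) gives $H'=\tfrac32\varphi-1-H$. At a stationary point with $H<0$ we have $H''=\tfrac32\varphi'>0$. So $H$ has a unique negative minimum $-c$, at the solution of

$$
\varphi(x_1)=\frac{1-x_1}{3/2-x_1}.
$$

The series (4.5) gives $x_1=0.3548$, $\varphi(x_1)=0.5634$ and $c=0.1549$.

With $v=1/x$, it follows that $\varphi(1/v)\ge1-cv$, with tangency at $v=1/x_1$. For $x\le x_1$ we also have

$$
(x^2\varphi')'=\tfrac12\varphi+2x(1-\varphi)+x\big(\tfrac12-x\big)\varphi'>0 .
$$

Hence $\varphi(1/v)$ is convex and decreasing for $v\ge1/x_1$. Joining it to the tangent line gives a convex, decreasing minorant. Jensen's inequality with $\langle v\rangle\le t_1/t_0$ gives eq. (4.7). Equality is approached by mixing $v\to0$ with $v=1/x_1$, or attained by a single exponential.

**Class C.** The function $Pe^{\beta_-t}$ is non-increasing and $Pe^{\beta_+t}$ is non-decreasing. The mean of any increasing function under $P$ therefore lies between its means under the two exponentials. This remains true after conditioning on $t<t_0$.

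The probability of $t<t_0$ thus lies between $1-e^{-x_-}$ and $1-e^{-x_+}$. The conditional mean of $\kappa$ lies between $\varphi(x_+)/(1-e^{-x_+})$ and $\varphi(x_-)/(1-e^{-x_-})$. Their product is $R$, which proves eq. (4.8).

**Uniform bounds.** In class A, $t_1\le2t_0$ implies $\tfrac12\le R\le2$. Otherwise the ratio of the bounds is at most $2P_1t_1$.

In class B, $t_0/t_1\ge x_1$ implies a ratio of at most $\varphi(x_2)/\varphi(x_1)<2.29$. Otherwise it is at most $P_1t_1$, because $\varphi(x)/x$ decreases and $P_1t_1\ge\langle\beta\rangle\langle1/\beta\rangle\ge1$. This proves eq. (5.1).

## C Derivation of the sum rule

We use the flat energy spectrum of a massless daughter, which also underlies the classical reconstruction of pion spectra from photons [16].

Take one parent, one direction $\hat n$ with unit weight, and one neutrino of rest-frame energy $E^*$. Then $G(0)=\mathcal D/(4\pi E^*)$. Write $\gamma_T=\cosh\rho$ and $\eta=\ln(E^*/K)$. Let $v_Y$ be the four-velocity with rapidity $Y$ along $\hat n$. For a large cut-off $Y_c$, we evaluate

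$$
\Psi(K)=\int_{-\infty}^{Y_c}dY\,e^Y\,\big\langle\delta(q\cdot v_Y-K)\big\rangle
$$

in two ways. The average is over the decay angles.

**Averaging first.** The quantity $q\cdot v_Y$ is uniformly distributed on $[E^*e^{-r},E^*e^r]$, where $\cosh r=\cosh\rho\cosh\xi$ and $\xi=Y-y$. The average is therefore $\Theta(r-|\eta|)/(2E^*\sinh r)$.

The dependence on $K$ comes only from the excluded interval, which is symmetric in $\xi$. On it we may replace $e^\xi$ by $\cosh\xi$. We then use

$$
\int\frac{\cosh\xi\,d\xi}{\sinh r}=\frac{\ln(\cosh\rho\sinh\xi+\sinh r)}{\cosh\rho}.
$$

This gives

$$
\Psi=C-4\pi G(0)\ln Z,\qquad
Z=\begin{cases}|\sinh\eta|+\sqrt{\sinh^2\eta-\sinh^2\rho},&|\eta|>\rho,\\ \sinh\rho,&|\eta|\le\rho,\end{cases} \tag{C.1}
$$

where $C$ is independent of $K$.

**Integrating over $Y$ first.** For $\zeta<K^2$, the delta function has the roots

$$
e^{Y_\pm}=\frac{q^+}{\zeta}\Big(K\pm\sqrt{K^2-\zeta}\Big),
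$$

each with Jacobian $1/\sqrt{K^2-\zeta}$. Together they contribute $2q^+/\big(\zeta\sqrt{1-\zeta/K^2}\big)$.

For large $Y_c$, the cut-off removes only the root $Y_+$ of nearly forward neutrinos, namely those with

$$
\zeta<\zeta_c=4K\mathcal DE^*e^{-Y_c}\,[1+o(1)].
$$

All other contributions from $\zeta<\zeta_c$ are $O(\zeta_c)$. Hence

$$
\Psi=4\pi\int_{\zeta_c}^{K^2}\frac{G(\zeta)\,d\zeta}{\zeta\sqrt{1-\zeta/K^2}}+o(1)
=4\pi\left[F(K)+G(0)\ln\frac{4K^2}{\zeta_c}\right]+o(1). \tag{C.2}
$$

Since $\zeta_c\propto K$, the logarithm equals $\ln K$ plus a constant.

**Comparison.** We compare eqs. (C.1) and (C.2) at two values of $K$ and let $Y_c\to\infty$. This shows that $F=G(0)(\eta-\ln Z)$ up to a constant. Both sides vanish as $K\to0$, so the constant is zero. Using $K\partial_K=-\partial_\eta$, we find

$$
S(K)=G(0)\,\partial_\eta\ln Z=\frac{\mathcal D}{4\pi E^*}\,\coth\eta\;\kappa(t). \tag{C.3}
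$$

Finally, we sum the identity for $F$ over parents, directions and $E^*$. For bounded parent momenta, $G(\zeta)-G(0)$ vanishes as a power of $\zeta/E^{*2}$, uniformly in the parent. The absolute integrals grow at most as $|\ln E^*|/E^*$ at small $E^*$, which is integrable against $f$. The sums can therefore be exchanged with the $\zeta$ integral. Since $Q$ is bounded, the summed $F$ is Lipschitz in $\ln K$, and differentiation gives eq. (4.10).

As a check, a parent moving along $\hat n$ has $G(\zeta)=G(0)/\sqrt{1-\zeta/E^{*2}}$. For $K<E^*$, direct integration gives $F=-G(0)\ln(1-K^2/E^{*2})$. This agrees with $G(0)[\eta-\ln(2\sinh\eta)]$.
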